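\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\AG}{\operatorname{AG}}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\CD}{\operatorname{CD}}
\newcommand{\MCP}{\operatorname{MCP}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Brunn--Minkowski and Poincar\'e inequalities]
{The Brunn--Minkowski inequality and local Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a measured geodesic space satisfying the Brunn--Minkowski
inequality $\BM(K,N)$, with $N<\infty$, supports a scale-invariant local
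$(1,1)$-Poincar\'e inequality. Geodesics are allowed to branch.
The main step is to join two independent random points of a ball by an
almost minimizing random curve whose position has bounded density at
all times. This also gives the Sobolev-to-Lipschitz property.

We then consider the weaker measure contraction property. Under it, a local
Sobolev inequality for functions with zero boundary values implies the
Poincar\'e inequality with the same exponent.
\end{abstract}

\maketitle

The curvature-dimension condition $\CD(K,N)$ of Lott--Villani \cite{LV1}
and Sturm \cite{Sturm} expresses a lower Ricci bound by means of optimal
transport. One of its consequences is the Brunn--Minkowski inequality
$\BM(K,N)$. For $K=0$ this reads
\[
m\bigl(Z_t(A_0,A_1)\bigr)^{1/N}\ \ge\ (1-t)\,m(A_0)^{1/N}+t\,m(A_1)^{1/N},
\]
where $Z_t(A_0,A_1)$ consists of the time-$t$ points of all geodesics from
$A_0$ to $A_1$. The inequality has also been studied as a curvature
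condition in its own right. Bonnefont proved its stability under limits
\cite{Bonnefont}. Magnabosco, Portinale and Rossi showed that it implies
$\CD(K,N)$ on weighted Riemannian manifolds \cite{MPR1}. On essentially
nonbranching spaces they obtained the same conclusion from a stronger
inequality, which counts only the geodesics used by an optimal plan
\cite{MPR2}.

Much of first-order analysis on a metric space rests on a doubling measure
and a local Poincar\'e inequality \cite{Cheeger,HK}. Doubling follows at once
from $\BM(K,N)$. The problem treated here is whether the $(1,1)$-Poincar\'e
inequality follows as well.

On manifolds with a lower Ricci bound, that inequality is a consequence of
the segment inequality of Cheeger and Colding \cite{CC}. Their argument was
carried over to metric spaces by Lott and Villani \cite{LV2}, under
$\CD(0,N)$, and by von Renesse \cite{vR}, under the measure contraction
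property $\MCP(K,N)$ of \cite{Ohta,Sturm}. Both need an extra hypothesis,
such as uniqueness of the geodesic between almost every pair of points.
Rajala removed it for $\CD(K,N)$ spaces \cite{Rajala1,Rajala2}, using
entropy inequalities along optimal transports. For $\MCP(K,N)$ spaces that
may branch, Eriksson-Bique proved a $(1,p)$-Poincar\'e inequality for
$p>N+1$ \cite{EB}; see \cite{Li} for a recent application. To our knowledge,
the case $p=1$ under $\BM(K,N)$ alone has not been settled.

We give an affirmative answer for every $K$ and every finite $N$
(Corollary~\ref{maincor}). When $K=0$, we find that
\[
\int_B|u-u_B|\,dm\ \le\ 4\cdot 14^N\,r\int_{3B}g\,dm
\]
for every ball $B$ of radius $r$ and every upper gradient $g$ of $u$.
This comes from a more precise statement, which we call $\AG$, for
``almost geodesic''. It is a variant of the democratic condition of
\cite{LV2} in which the curves may be slightly longer than geodesics.
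Since the excess length can be made arbitrarily small, we also obtain the
Sobolev-to-Lipschitz property.

The difficulty is the following. Contracting the uniform measure on
$B(x,R)$ into $B(x,\rho)$ along geodesics gives the density bound
$(R/\rho)^N/m(B(x,R))$. The bound that one needs is $C/m(B(x,\rho))$, and
this can be much smaller. When geodesics are unique one avoids the problem
by using the contraction toward each endpoint on the distant half of the
geodesic. When they branch, the two halves need not meet. We instead
alternate two small moves. One is toward the point $x$, and it compresses
the measure. The other is a shorter move toward the whole ball $B(x,\rho)$.
By the Brunn--Minkowski inequality and a marriage lemma, the second move can
be chosen to spread the measure, and it does so faster when the measure is
more concentrated. The density therefore never exceeds $C/m(B(x,\rho))$.

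In the last section we apply the same balance to $\MCP(K,N)$ spaces, with
the spreading supplied by a Sobolev inequality. For every $p\ge1$, this
reduces the $(1,p)$-Poincar\'e inequality on such a space to an inequality
for functions supported in a ball. We do not decide whether $\MCP(K,N)$ by
itself implies the case $p=1$. Nor do we treat $\BM(K,\infty)$, which does
not allow contraction to a point.

The marriage lemma is deduced from a theorem of Strassen in the appendix.

\section{Almost geodesic couplings}

A {\em measured geodesic space} $(X,d,m)$ will mean a proper geodesic metric
space with a Borel measure that is finite on bounded sets and positive on
nonempty open sets. Balls are closed and have positive radius. If
$B=B(x,r)$ then we put
\[
\lambda B=B(x,\lambda r),\qquad V(x,r)=m(B),\qquad
\mu_B=\frac{1_B}{m(B)}\,m,\qquad u_B=\int u\,d\mu_B.
\]
Spaces of curves carry the uniform topology. The length of a curve $\gamma$
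is $L(\gamma)$, and $e_t(\gamma)=\gamma(t)$. We write $P(Y)$ for the Borel
probability measures on $Y$, with the weak topology. We will use the fact
that a continuous surjection between compact metric spaces has a Borel right
inverse \cite[Theorem 18.18]{Kechris}.

\begin{definition}\label{AGdef}
Let $\delta\ge0$ and $C\ge1$. A ball $B$ of radius $r$ satisfies
$\AG(\delta,C)$ if there is a probability measure $\Pi$ on the
$2(1+\delta)r$-Lipschitz curves $\gamma:[0,1]\to X$ such that
\begin{enumerate}
\item[(a)] $(e_0,e_1)_*\Pi=\mu_B\otimes\mu_B$;
\item[(b)] $L(\gamma)\le d(\gamma(0),\gamma(1))+2\delta r$ for
$\Pi$-almost every $\gamma$;
\item[(c)] $(e_t)_*\Pi\le \dfrac{C}{m(B)}\,m$ for all $t\in[0,1]$.
\end{enumerate}
\end{definition}

The condition $\operatorname{DM}$ of \cite{LV2} asks for (a) with
constant-speed geodesics, and for (c) after integration in $t$.

\begin{example}
Every ball in an $n$-dimensional normed space, with Lebesgue measure,
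satisfies $\AG(0,2^n)$. One joins the two random points by a line segment,
and checks (c) by conditioning on the endpoint that is farther from
$\gamma(t)$.
\end{example}

We will build $\Pi$ with one endpoint held fixed. The next definition is a
form of Semmes's pencils of curves \cite{Semmes}.

\begin{definition}\label{pencildef}
Let $x\in X$, $R>0$ and $\mu\in P(X)$. A $(\delta,C)$-pencil of radius $R$
from $x$ to $\mu$ is a probability measure $\Pi$ on the
$(1+\delta)$-Lipschitz curves $\gamma:[0,R]\to X$ such that
\begin{enumerate}
\item[(i)] $\gamma(0)=x$ for $\Pi$-almost every $\gamma$, and
$(e_R)_*\Pi=\mu$;
\item[(ii)] $L(\gamma)\le d(\gamma(0),\gamma(R))+\delta R$ for
$\Pi$-almost every $\gamma$;
\item[(iii)] $(e_\rho)_*\Pi\le C\,\mu_{B(x,\rho)}$ for all $\rho\in(0,R]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{pencilAG}
Let $B$ be a ball of radius $r$. Suppose that for each $\rho\in(0,2r]$, the
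function $V(\cdot,\rho)$ is continuous and
$V(\cdot,2\rho)\le D\,V(\cdot,\rho)$. If there is a $(\delta,C)$-pencil of
radius $2r$ from each $x\in B$ to $\mu_B$, then $B$ satisfies
$\AG(\delta,CD)$.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the compact space of $(1+\delta)$-Lipschitz curves
$[0,2r]\to X$ that start in $B$. The pairs $(x,\Pi)$ for which $\Pi$ is a
pencil from $x$ to $\mu_B$ form a closed subset of $B\times P(\mathcal K)$.
Indeed, (ii) defines a closed set of curves, because length is lower
semicontinuous. Condition (iii) says that $(e_\rho)_*\Pi$ is concentrated on
$B(x,\rho)$ and is at most $Cm/V(x,\rho)$, and both properties pass to
limits. Hence we can choose a pencil $\Pi_x$ depending measurably on $x$.

Put $\Pi=\int\Pi_x\,d\mu_B(x)$. Its endpoints have law $\mu_B\otimes\mu_B$.
Fix $\rho\in(0,2r]$. If $d(x,z)\le\rho$ then
$V(z,\rho)\le V(x,2\rho)\le D\,V(x,\rho)$, so
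\begin{equation}\label{overlap}
\int_{B(z,\rho)}\frac{dm(x)}{V(x,\rho)}\ \le\ D
\qquad\text{for all }z\in X.
\end{equation}
For a Borel set $E$, condition (iii) and Fubini's theorem now give
\[
(e_\rho)_*\Pi\,(E)\ \le\ \frac{C}{m(B)}\int_E\int_{B\cap B(z,\rho)}
\frac{dm(x)}{V(x,\rho)}\,dm(z)\ \le\ \frac{CD}{m(B)}\,m(E).
\]
The same bound is clear at $\rho=0$. Rescaling $[0,2r]$ to $[0,1]$
finishes the proof.
\end{proof}

\section{From $\AG$ to Poincar\'e and Lipschitz estimates}

A Borel function $g:X\to[0,\infty]$ is an {\em upper gradient} of a Borel
function $u:X\to\R$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$
is a rectifiable curve from $x$ to $y$. The following deduction is the one
made for geodesics in \cite{CC} and \cite[Section 2]{LV2}.

\begin{theorem}\label{AGPI}
Suppose that a ball $B$ of radius $r$ satisfies $\AG(\delta,C)$. If $u$ is
integrable on $B$ and has upper gradient $g$, then
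\[
\int_B|u-u_B|\,dm\ \le\ 2(1+\delta)\,C\,r\int_{(2+\delta)B}g\,dm.
\]
\end{theorem}

\begin{proof}
Almost every curve of $\Pi$ has its endpoints in $B$ and has length at most
$2(1+\delta)r$. Each of its points is within half of that length from an
endpoint, so the curve lies in $(2+\delta)B$. By (a) and (c),
\begin{align*}
\int|u-u_B|\,d\mu_B
&\le\int\bigl|u(\gamma(0))-u(\gamma(1))\bigr|\,d\Pi(\gamma)\\
&\le 2(1+\delta)r\int_0^1\!\int g(\gamma(t))\,d\Pi(\gamma)\,dt
\ \le\ \frac{2(1+\delta)Cr}{m(B)}\int_{(2+\delta)B}g\,dm.
\end{align*}
Multiplying by $m(B)$ gives the claim.
\end{proof}

The next statement is a form of the Sobolev-to-Lipschitz property. Here it
matters that $\delta$ can be small.

\begin{theorem}\label{AGLip}
Suppose that for every ball $B$ and every $\delta>0$, there is some $C$ for
which $B$ satisfies $\AG(\delta,C)$. If $u$ has an upper gradient $g$ with
$g\le1$ almost everywhere, then $u$ agrees almost everywhere with a
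$1$-Lipschitz function.
\end{theorem}

\begin{proof}
By (c), $\Pi$-almost every curve spends zero time in $\{g>1\}$. The curves
are Lipschitz, so $\int_\gamma g\,ds\le L(\gamma)$ almost surely. By (a) and
(b), we have $|u(x)-u(y)|\le d(x,y)+2\delta r$ for almost every
$(x,y)\in B\times B$. Let $\delta\to0$ and then exhaust $X$ by balls. It
follows that $|u(x)-u(y)|\le d(x,y)$ for $m\otimes m$-almost every $(x,y)$.

In particular, $u$ is essentially bounded on balls, and
\[
|u_{B(x,\rho)}-u_{B(y,\rho')}|\le d(x,y)+\rho+\rho'
\]
for all $x,y,\rho,\rho'$. Thus
$\overline u(x)=\lim_{\rho\to0}u_{B(x,\rho)}$ exists and is $1$-Lipschitz.
For almost every $x$ we also have $|u(x)-u_{B(x,\rho)}|\le\rho$ for all
$\rho$, so $u(x)=\overline u(x)$.
\end{proof}

\section{The Brunn--Minkowski inequality and $\AG$}

Fix $N\in(1,\infty)$. The inequality $\BM(K,N)$ with $K>0$ implies
$\BM(0,N)$, so nothing is lost by taking $K\le0$. Put
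$\kappa=\sqrt{-K/(N-1)}$. For $t\in(0,1]$ and $\ell\ge0$, put
\[
\tau_t(\ell)=t^{1/N}
\left(\frac{\sinh(t\kappa\ell)}{\sinh(\kappa\ell)}\right)^{1-1/N},
\]
with $\tau_t(\ell)=t$ if $\kappa\ell=0$. Since $e^{-a}\sinh(a)/a$ is
decreasing for $a>0$, we have
\begin{equation}\label{taubound}
\tau_t(\ell)\ \ge\ t\,e^{-(1-t)\kappa\ell}.
\end{equation}
Given $A_0,A_1\subset X$, let $Z_t(A_0,A_1)$ be the set of points $z$ for
which there are $a_0\in A_0$ and $a_1\in A_1$ with
\[
d(a_0,z)=t\,d(a_0,a_1),\qquad d(z,a_1)=(1-t)\,d(a_0,a_1).
\]
It is compact if $A_0$ and $A_1$ are.

\begin{definition}\label{BMdef}
A measured geodesic space satisfies $\BM(K,N)$ if for all compact sets
$A_0,A_1$ of positive measure and all $t\in(0,1)$,
\[
m\bigl(Z_t(A_0,A_1)\bigr)^{1/N}\ \ge\
\tau_{1-t}(\ell)\,m(A_0)^{1/N}+\tau_t(\ell)\,m(A_1)^{1/N},
\]
where $\ell$ is the maximum of $d$ on $A_0\times A_1$.
\end{definition}

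This is the inequality of \cite[Proposition 2.1]{Sturm}, restricted to
compact sets and to the single exponent $N$.

\begin{lemma}\label{basic}
Suppose that $(X,d,m)$ satisfies $\BM(K,N)$. Let $A_0,A_1$ be nonempty
compact sets with $d\le\ell$ on $A_0\times A_1$, and put
$c=e^{\kappa\ell}$. Then for $t\in(0,1)$,
\begin{equation}\label{linear}
m\bigl(Z_t(A_0,A_1)\bigr)^{1/N}\ \ge\
(1-ct)\,m(A_0)^{1/N}+\frac tc\,m(A_1)^{1/N}.
\end{equation}
Furthermore, for all $x\in X$, $\rho>0$ and $s\in(0,1)$,
\begin{equation}\label{BG}
V(x,s\rho)\ \ge\ \bigl(s\,e^{-(1-s)\kappa\rho}\bigr)^N\,V(x,\rho).
\end{equation}
In particular, $V$ is continuous on $X\times(0,\infty)$.
\end{lemma}

\begin{proof}
The closed $\eta$-neighborhoods of $A_0$ and $A_1$ are compact and have
positive measure. As $\eta\to0$, their sets of $t$-intermediate points
decrease to $Z_t(A_0,A_1)$. Definition~\ref{BMdef} and \eqref{taubound}
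therefore give
\[
m\bigl(Z_t(A_0,A_1)\bigr)^{1/N}\ \ge\
(1-t)e^{-t\kappa\ell}\,m(A_0)^{1/N}
+t\,e^{-(1-t)\kappa\ell}\,m(A_1)^{1/N}.
\]
This implies \eqref{linear}, since
$(1-t)e^{-t\kappa\ell}\ge1-(1+\kappa\ell)t\ge1-ct$. Taking $A_0=\{x\}$,
$A_1=B(x,\rho)$ and $t=s$ gives \eqref{BG}. By \eqref{BG} and monotonicity,
$V(x,\cdot)$ is continuous. Joint continuity follows from the inclusions
$B(x,\rho-\eta)\subset B(x',\rho)\subset B(x,\rho+\eta)$, valid when
$d(x,x')\le\eta<\rho$.
\end{proof}

\begin{theorem}\label{main}
Suppose that a measured geodesic space satisfies $\BM(K,N)$. Then for every
$\delta>0$, every ball of radius $r$ satisfies $\AG(\delta,C)$ with
\[
C=\Bigl(6+\frac8\delta\Bigr)^N e^{10N\kappa r}.
\]
\end{theorem}

We first draw the consequence announced in the introduction.

\begin{corollary}\label{maincor}
Suppose that a measured geodesic space satisfies $\BM(K,N)$. If $B$ is a
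ball of radius $r$, and $u$ is integrable on $B$ with upper gradient $g$,
then
\[
\int|u-u_B|\,d\mu_B\ \le\ 4\cdot42^N\,e^{12N\kappa r}\,r\int g\,d\mu_{3B}.
\]
Any function with an upper gradient that is at most $1$ almost everywhere
has a $1$-Lipschitz representative.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Theorems \ref{main} and \ref{AGPI}, with $\delta=1$, give
\[
\int_B|u-u_B|\,dm\le4\cdot14^Ne^{10N\kappa r}\,r\int_{3B}g\,dm.
\]
By \eqref{BG}, $m(3B)\le(3e^{2\kappa r})^Nm(B)$. This proves the first
assertion. The second follows from Theorems \ref{main} and \ref{AGLip}.
\end{proof}

The proof of Theorem~\ref{main} needs two lemmas. The first converts the
inequality for sets into a single random step.

\begin{lemma}\label{step}
Suppose that $(X,d,m)$ satisfies $\BM(K,N)$. Let $S,T$ be nonempty compact
sets with $d\le\ell$ on $S\times T$. Put $c=e^{\kappa\ell}$ and let
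$0<t<1/c$. Suppose that $\mu\in P(S)$ satisfies $\mu\le\alpha^{-N}m$ for
some $\alpha>0$. Then there is a pair of random points $(Y,Y')$ such that
$Y$ has law $\mu$, $Y'\in Z_t(\{Y\},T)$ almost surely, and the law of $Y'$
is at most $(\alpha')^{-N}m$, where
\[
\alpha'=(1-ct)\,\alpha+\frac tc\,m(T)^{1/N}.
\]
\end{lemma}

\begin{proof}
Let $A\subset S$ be nonempty and compact, and put $\lambda=\mu(A)$. Then
$m(A)\ge\lambda\alpha^N$. Also $m(T)\ge\lambda\,m(T)$, since $\lambda\le1$.
By \eqref{linear},
\[
m\bigl(Z_t(A,T)\bigr)^{1/N}\ \ge\ \lambda^{1/N}\alpha',
\qquad\text{that is,}\qquad
\mu(A)\le(\alpha')^{-N}m\bigl(Z_t(A,T)\bigr).
\]
Now apply Lemma~\ref{marriage} with $S'=Z_t(S,T)$, the measure
$(\alpha')^{-N}m$ on $S'$, and the closed relation
$\{(y,y'):y'\in Z_t(\{y\},T)\}$.
\end{proof}

Lemma~\ref{step} gives no control over which point of $T$ is being
approached. For this reason we will use large targets only for spreading,
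and make all progress toward $x$ with $T=\{x\}$.

\begin{lemma}\label{pencil}
Suppose that $(X,d,m)$ satisfies $\BM(K,N)$. Given $x\in X$, $R>0$ and
$\delta>0$, put
\[
C_0=\Bigl(3+\frac4\delta\Bigr)^Ne^{4N\kappa R}.
\]
If $\mu\in P(X)$ satisfies $\mu\le C_0\,\mu_{B(x,R)}$, then there is a
$(\delta,C_0)$-pencil of radius $R$ from $x$ to $\mu$.
\end{lemma}

\begin{proof}
Put
\[
c=e^{2\kappa R},\qquad \eps=\frac{\delta}{4+2\delta},\qquad
\beta=\frac{\eps}{c^2(1+\eps)}.
\]
Then $\eps<\frac12$, $\beta^{-N}=C_0$ and
\begin{equation}\label{epsdelta}
\frac{1+2\eps}{1-2\eps}=1+\delta,\qquad \frac{4\eps}{1-2\eps}=\delta.
\end{equation}
Fix $h\in(0,1/c)$. For $i\ge0$ put
\[
\rho_i=\bigl(1-(1-2\eps)h\bigr)^iR,\qquad B_i=B(x,\rho_i),\qquad
v_i=m(B_i)^{1/N}.
\]
We construct random points $Y_0,Y_0',Y_1,Y_1',\dots$ such that $Y_0$ has
law $\mu$ and
\begin{equation}\label{induction}
Y_i\in B_i\ \text{ almost surely},\qquad
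\operatorname{law}(Y_i)\le(\beta v_i)^{-N}m.
\end{equation}
For $i=0$ this is the hypothesis on $\mu$. Suppose that it holds for some
$i$. We apply Lemma~\ref{step} twice, each time with $S=B_i$ and $\ell=2R$.

First take $T=\{x\}$ and $t=h$. This gives a point $Y_i'\in B_i$ with
\begin{equation}\label{contract}
d(Y_i,Y_i')=h\,d(x,Y_i),\qquad d(x,Y_i')=(1-h)\,d(x,Y_i),
\end{equation}
whose law is at most $((1-ch)\beta v_i)^{-N}m$. Next, starting from $Y_i'$,
take $T=B_i$ and $t=\eps h$. This gives a point $Y_{i+1}$ with
\begin{equation}\label{spread}
d(Y_i',Y_{i+1})\le2\eps h\rho_i,
\end{equation}
whose law is at most $\alpha^{-N}m$, where
\[
\alpha=(1-c\eps h)(1-ch)\beta v_i+\frac{\eps h}{c}\,v_i
\ \ge\ \beta v_i+h\Bigl(\frac\eps c-c(1+\eps)\beta\Bigr)v_i=\beta v_i.
\]
Since $v_i\ge v_{i+1}$, the density bound in \eqref{induction} holds for
$i+1$. By \eqref{contract} and \eqref{spread},
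$d(x,Y_{i+1})\le(1-h)\rho_i+2\eps h\rho_i=\rho_{i+1}$. This completes the
induction. Disintegrating the successive couplings realizes all of the
points as a single Markov chain.

Define a random curve $\gamma:[0,R]\to X$ by $\gamma(0)=x$ and
$\gamma(\rho_i)=Y_i$, using a measurable choice of constant-speed geodesic
on each interval $[\rho_{i+1},\rho_i]$. By \eqref{epsdelta},
\[
d(Y_i,Y_{i+1})\le(1+2\eps)h\rho_i=(1+\delta)(\rho_i-\rho_{i+1}).
\]
As $Y_i\to x$, the curve is $(1+\delta)$-Lipschitz. From \eqref{contract}
and \eqref{spread} we also get
\[
d(Y_i,Y_{i+1})\le d(x,Y_i)-d(x,Y_i')+2\eps h\rho_i
\le d(x,Y_i)-d(x,Y_{i+1})+4\eps h\rho_i.
\]
Summing over $i$, and using $\sum_ih\rho_i=R/(1-2\eps)$, gives
$L(\gamma)\le d(x,Y_0)+\delta R$.

Let $\Pi^h$ be the law of $\gamma$. It satisfies (i) and (ii) of
Definition~\ref{pencildef}. The $(1+\delta)$-Lipschitz curves starting at
$x$ form a compact space, so $\Pi^h$ converges to some $\Pi$ along a
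sequence $h\to0$. Properties (i) and (ii) pass to the limit.

To check (iii), fix $\rho\in(0,R]$ and choose $i=i(h)$ with
$\rho_{i+1}<\rho\le\rho_i$. Then $\rho_i-\rho\le hR$ and
$d(\gamma(\rho),Y_i)\le(1+\delta)hR$. Hence the law of $Y_{i(h)}$ converges
to $(e_\rho)_*\Pi$. By \eqref{induction}, this law is concentrated on
$B(x,\rho+hR)$ and is at most $C_0\,m/V(x,\rho)$. The limit is therefore
concentrated on $B(x,\rho)$ and obeys the same bound. This is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B$ have radius $r$, and let $C_0$ be the constant of
Lemma~\ref{pencil} for $R=2r$. If $x\in B$ then
$B\subset B(x,2r)\subset3B$. By \eqref{BG},
\[
V(x,2r)\le m(3B)\le(3e^{2\kappa r})^Nm(B)\le C_0\,m(B).
\]
Thus $\mu_B\le C_0\,\mu_{B(x,2r)}$, and Lemma~\ref{pencil} provides a
$(\delta,C_0)$-pencil from $x$ to $\mu_B$. By Lemma~\ref{basic}, the other
hypotheses of Theorem~\ref{pencilAG} hold with $D=(2e^{2\kappa r})^N$.
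Hence $B$ satisfies $\AG(\delta,C_0D)$, and $C_0D$ is the stated constant.
\end{proof}

\begin{remark}
The constant in Theorem~\ref{main} blows up as $\delta\to0$, so the argument
does not produce a coupling along exact geodesics. On the other hand, the
construction of the pencil uses \eqref{linear} only for small $t$, and only
when $A_1$ is a point or a ball containing $A_0$. The precise form of the
coefficients $\tau_t$ affects nothing but the constants.
\end{remark}

\section{Measure contraction and Sobolev inequalities}

We keep the assumptions $K\le0$ and $N\in(1,\infty)$. Following Ohta
\cite{Ohta}, a measured geodesic space satisfies $\MCP(K,N)$ if for every
$x\in X$ and every Borel set $A$ with $0<m(A)<\infty$, there is a
probability measure $\Pi$ on the constant-speed minimizing geodesics
$\gamma:[0,1]\to X$ starting at $x$ such that
\begin{equation}\label{MCPdef}
(e_1)_*\Pi=\frac{1_A}{m(A)}\,m,\qquad
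(e_t)_*\bigl(\tau_t(L(\gamma))^N\,\Pi\bigr)\le\frac{m}{m(A)}
\quad\text{for }t\in(0,1].
\end{equation}
Taking $A$ to be a ball about $x$ shows that \eqref{BG} still holds.

This condition supplies the first of the two moves in Lemma~\ref{pencil}.
The second move is isoperimetric in nature: differentiating the
Brunn--Minkowski inequality at $t=0$ is the classical route to isoperimetric
and Sobolev inequalities, used for metric spaces in \cite{BK}. We now take
such an inequality as a hypothesis.

\begin{theorem}\label{criterion}
Suppose that $(X,d,m)$ satisfies $\MCP(K,N)$. Let $1\le p<q<\infty$,
$R_0>0$ and $C_S\ge1$. Suppose that
\begin{equation}\label{Sobolev}
\left(\int|w|^q\,d\mu_B\right)^{p/q}\le
C_S\int\bigl(|w|^p+r^pg^p\bigr)\,d\mu_B
\end{equation}
whenever $B$ is a ball of radius $r\le R_0$, $w$ is a continuous function
vanishing outside $B$, and $g$ is an upper gradient of $w$. Then for every
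such ball, and every continuous $u$ with upper gradient $g$,
\[
\left(\int|u-u_B|^p\,d\mu_B\right)^{1/p}\le
C\,r\left(\int g^p\,d\mu_{3B}\right)^{1/p},
\]
where $C$ depends only on $p$, $q$, $C_S$, $N$ and $\kappa R_0$.
\end{theorem}

The proof uses a version of De Giorgi's iteration \cite{DeGiorgi}. What
matters in the next lemma is that $\theta$ does not depend on $\eta$.

\begin{lemma}\label{DG}
Assume \eqref{Sobolev}. There is a $\theta=\theta(p,q,C_S)\in(0,1)$ such
that for each $\eta\in(0,1)$, there is a $\Lambda=\Lambda(\eta,p,q,C_S)$
with the following property. Let $B=B(x,2\rho)$ with $2\rho\le R_0$, let $u$
be continuous with upper gradient $g$, and let $G\in(0,\infty)$ satisfy
$G\ge\rho\,(\int g^p\,d\mu_B)^{1/p}$. If $\mu_B(\{u>s\})\le\theta$, then
\[
\mu_B\bigl(\{u>s+\Lambda G\}\cap B(x,\rho)\bigr)\le\eta.
\]
\end{lemma}

\begin{proof}
Given $\lambda>0$, put $r_i=(1+2^{-i})\rho$, $s_i=s+i\lambda G$ and
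\[
E_i=\{u>s_i\}\cap B(x,r_i),\qquad a_i=\mu_B(E_i).
\]
Let $\chi_i:X\to[0,1]$ be $(2^{i+1}/\rho)$-Lipschitz, equal to $1$ on
$B(x,r_{i+1})$ and equal to $0$ outside $B(x,r_i)$. The function
\[
w_i=\min\Bigl(\chi_i,\frac{(u-s_i)_+}{\lambda G}\Bigr)
\]
equals $1$ on $E_{i+1}$ and vanishes outside $E_i$. It has the upper
gradient $2^{i+1}/\rho+g/(\lambda G)$. This remains an upper gradient after
multiplication by $1_{E_i}$, as one sees by cutting a curve at the first and
last zeros of $w_i$. Then \eqref{Sobolev} gives
\begin{equation}\label{recursion}
a_{i+1}^{\sigma}\le H\bigl(2^{ip}a_i+\lambda^{-p}\bigr),
\qquad\text{where }\ \sigma=\frac pq,\quad H=2^{3p}C_S.
\end{equation}

Define $b\in(0,1)$ by $2^pb=b^\sigma$, and choose $\theta\in(0,1)$ so that
$2H\theta\le(\theta b)^\sigma$. Given $\eta$, choose $n$ with $b^n\le\eta$,
and then $\lambda$ with $\lambda^{-p}\le\theta b^n$. We have
$a_0\le\theta$. If $i<n$ and $a_i\le\theta b^i$, then \eqref{recursion}
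gives
\[
a_{i+1}^\sigma\le2H\theta\,(2^pb)^i\le(\theta b^{i+1})^\sigma.
\]
Hence $a_n\le\theta b^n\le\eta$, and we can take $\Lambda=n\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $B$ have radius $r\le R_0$. We may assume that $g^p$ is integrable on
$3B$. Put $D=(2e^{2\kappa R_0})^N$ and $M=(4e^{2\kappa R_0})^N$. By
\eqref{BG}, we have $V(\cdot,2\rho)\le D\,V(\cdot,\rho)$ for $\rho\le2R_0$,
so \eqref{overlap} holds for these radii. Decreasing the number $\theta$ of
Lemma~\ref{DG}, we may assume that $\theta<1/(2D^2)$. Let $\Lambda$
correspond to $\eta=\theta/(3M)$.

Fix $x\in B$, and put
\[
Q(\rho)=\min\bigl\{s:\ \mu_{B(x,\rho)}(\{u>s\})\le\theta\bigr\}.
\]
Then $\mu_{B(x,\rho)}(\{u\ge Q(\rho)\})\ge\theta$. By continuity,
$Q(\rho)\to u(x)$ as $\rho\to0$. We claim that if $4\rho\le2r$, and $G$ is
a positive number with
$G\ge D^{1/p}\rho\,(\int g^p\,d\mu_{B(x,4\rho)})^{1/p}$, then
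\begin{equation}\label{quantile}
Q(4\rho)\le Q(2\rho)+\Bigl(\Lambda+\frac{8M}{\theta}\Bigr)G.
\end{equation}

Let $\Pi$ be given by \eqref{MCPdef} for the set
$A=\{u\ge Q(4\rho)\}\cap B(x,4\rho)$, which has
$m(A)\ge\theta\,V(x,4\rho)$. The geodesics of $\Pi$ lie in $B(x,4\rho)$. By
\eqref{taubound}, $(e_t)_*\Pi\le Mm/m(A)$ for $t\in[\frac14,1]$. Therefore
\[
\int\bigl|u(\gamma(1))-u(\gamma(\tfrac14))\bigr|\,d\Pi(\gamma)
\le\frac{4\rho M}{m(A)}\int_{B(x,4\rho)}g\,dm\le\frac{4MG}{\theta}.
\]
With probability at least $\frac12$, the point $\gamma(\frac14)$ thus lies
in
\[
E=\bigl\{u\ge Q(4\rho)-8MG/\theta\bigr\}\cap B(x,\rho).
\]
The density bound at $t=\frac14$ gives
$m(E)\ge m(A)/(2M)>\eta\,V(x,2\rho)$. On the other hand, by Lemma~\ref{DG}
the set $\{u>Q(2\rho)+\Lambda G\}\cap B(x,\rho)$ has measure at most
$\eta\,V(x,2\rho)$. It cannot contain $E$, which proves \eqref{quantile}.

Let $s_0$ be a median of $u$ on $B$. Since $B\subset B(x,2r)\subset3B$ and
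$m(3B)\le D^2m(B)$, the choice of $\theta$ implies that $Q(2r)\ge s_0$. Sum
\eqref{quantile} over the radii $4\rho=R_j$, where $R_j=2^{1-j}r$ and
$j\ge0$. Doing the same for $-u$, we obtain
\[
|u(x)-s_0|\le C'\sum_{j\ge0}R_j
\left(\int g^p\,d\mu_{B(x,R_j)}\right)^{1/p}
\qquad\text{for all }x\in B,
\]
with $C'=D^{1/p}(\Lambda+8M/\theta)$. By \eqref{overlap} and Fubini's
theorem,
\[
\int_B\int g^p\,d\mu_{B(x,R_j)}\,dm(x)\le D\int_{3B}g^p\,dm.
\]
Minkowski's inequality now gives
$\|u-s_0\|_{L^p(B)}\le4C'D^{1/p}\,r\,\|g\|_{L^p(3B)}$. Replacing $s_0$ by
$u_B$ costs at most a factor of $2$, and passing to averages costs at most
$D^{2/p}$.
\end{proof}

\begin{remark}
1. Conversely, doubling and a $(1,p)$-Poincar\'e inequality imply a Sobolev
inequality for some $q>p$ \cite[Theorem 5.1]{HK}. Up to constants and the
range of radii, the two inequalities are thus equivalent on $\MCP(K,N)$
spaces. \\
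2. Measure contraction cannot be replaced by doubling in
Theorem~\ref{criterion}. The line with the measure $|x|\,dx$ satisfies
\eqref{Sobolev} with $p=1$ and $q=2$, since each half-line does. The
functions $\max(-1,\min(1,jx))$, as $j\to\infty$, show that it has no
$(1,1)$-Poincar\'e inequality.
\end{remark}

\appendix

\section{A marriage lemma for measures}

For a closed set $F\subset S\times S'$ and $A\subset S$, let $F(A)$ be the
set of $y'\in S'$ with $(y,y')\in F$ for some $y\in A$. We use the following
case of Strassen's theorem \cite[Theorem 11]{Strassen}. Let $S$ and $S'$ be
compact metric spaces, with finite measures $\mu$ and $\nu$ of equal mass.
If $\mu(A)\le\nu(F(A))$ for all open $A\subset S$, then some measure
concentrated on $F$ has marginals $\mu$ and $\nu$. By inner regularity, it
is enough to check the inequality on compact sets.

\begin{lemma}\label{marriage}
Let $S$ and $S'$ be compact metric spaces and let $F\subset S\times S'$ be
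closed. Suppose that $\mu\in P(S)$, that $\nu$ is a finite Borel measure on
$S'$, and that $\mu(A)\le\nu(F(A))$ for all compact $A\subset S$. Then there
is a probability measure on $F$ whose first marginal is $\mu$ and whose
second marginal is at most $\nu$.
\end{lemma}

\begin{proof}
Taking $A=S$ shows that $\nu(S')\ge1$. Add an isolated point $*$ to $S$,
give it mass $\nu(S')-1$, and add $\{*\}\times S'$ to $F$. The two measures
now have equal mass. The inequality of Strassen's theorem holds by
hypothesis for compact sets that omit $*$. It holds for those that contain
$*$ because their image is all of $S'$. The restriction of the resulting
measure to $S\times S'$ has the required properties.
\end{proof}

\end{document}
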